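\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathbb A}
\newcommand{\Ain}{\mathbb A^{\mathrm{in}}}
\newcommand{\Aout}{\mathbb A^{\mathrm{out}}}
\newcommand{\ep}{\varepsilon}
\newcommand{\len}{\operatorname{len}}
\newcommand{\acr}{\text{across }}
\newcommand{\aro}{\text{around }}

\title{Uniqueness of the Liouville quantum gravity metric\\ without Weyl scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
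\maketitle

\begin{abstract}
Gwynne--Miller and Ding--Gwynne characterized the Liouville quantum gravity (LQG) metric by a list of axioms. The central one is Weyl scaling, which prescribes the effect of adding a continuous function to the field. We prove that this axiom can be deleted, in the subcritical, critical and supercritical phases. Every local, translation invariant length metric of the Gaussian free field which is tight across scales, uniformly in the additive constant of the field, is a constant multiple of the LQG metric. None of the remaining axioms can be deleted.

We also give a characterization with no distance exponent and no quantitative hypothesis. For each matter central charge in $(-\infty,25)$, the LQG metric is, up to a constant, the only finite local length metric which is covariant under complex affine maps and non-decreasing in the field.
\end{abstract}

\tableofcontents

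\section{Introduction}

\subsection{Overview}

Liouville quantum gravity is a family of random geometries built from the Gaussian free field (GFF) $h$. It is indexed by a number $Q>0$, or equivalently by the matter central charge $\mathbf c_{\mathrm M}=25-6Q^2$. For a conformal map $\varphi$, the fields $h$ and $h\circ\varphi+Q\log|\varphi'|$ describe the same surface.

For each $\xi>0$ there is a random metric $D_h^*$, the \emph{LQG metric}, obtained formally by weighting lengths by $e^{\xi h}$. It lives on the surface with parameter $Q=Q(\xi)$, where $Q(\cdot)$ is a continuous non-increasing map of $(0,\infty)$ onto itself which is not known explicitly. The metric is the limit of Liouville first passage percolation. Tightness of this approximation was proved in~\cite{DDDF,DGtight}. Uniqueness of the limit was proved by Gwynne and Miller~\cite{GM} for $Q>2$ and by Ding and Gwynne~\cite{DG} for all $\xi>0$. When $Q<2$ the metric takes infinite values and is only lower semicontinuous.

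Both uniqueness proofs go through a list of axioms. Only one of these says how the metric responds to a change of the field. This is \emph{Weyl scaling}: adding any continuous function $f$ to $h$ multiplies the length element by exactly $e^{\xi f}$. It is the counterpart of the property in Shamov's characterization of Gaussian multiplicative chaos~\cite{Shamov}. The conclusions of the theory have been strengthened in several ways, for instance to conformal covariance and almost sure convergence for $Q>2$~\cite{GMconf,Dev1,Dev2}. To our knowledge, however, every published characterization assumes Weyl scaling. The purpose of this paper is to show that it is a consequence of much softer properties.

\subsection{Characterization of the LQG metric}

Metrics on $\C$ are allowed to take the value $\infty$ and are always lower semicontinuous. Paths are continuous in the Euclidean topology. For a metric $d$ and an annulus $A$, let $d(\acr A)$ be the distance between the two boundary circles. Let $d(\aro A)$ be the infimum of the lengths of \emph{loops} in $A$, meaning paths in $A$ which separate these circles.

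Throughout, $h$ is a whole-plane GFF whose average $h_1(0)$ over the unit circle is independent of $h-h_1(0)$ and has a positive density. The null sets of its law do not depend on this density. They are preserved by complex affine changes of variable and by adding constants or functions in $C_c^\infty(\C)$.

\begin{defn}\label{def-local}
A \emph{stationary local metric} is a measurable map $g\mapsto D_g$ from distributions on $\C$ to metrics on $\C$ with the following properties.
\begin{enumerate}[I.]
\item \textbf{Length space.} A.s., each distance $D_h(z,w)$ is the infimum of the $D_h$-lengths of paths from $z$ to $w$.
\item \textbf{Locality.} For each open set $U$, the $D_h$-lengths of paths in $U$ are a.s.\ determined by $h|_U$.
\item \textbf{Translation invariance.} For each $z\in\C$, a.s.\ $D_{h(\cdot+z)}=D_h(\cdot+z,\cdot+z)$.
\end{enumerate}
Let $h^{r,c}$ be the whole-plane GFF with average $c$ over $\partial B_r(0)$. We say that $D$ is \emph{tight across scales} with parameter $\xi$ if, for each Euclidean annulus $A$, the random variables
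\[
r^{-\xi Q(\xi)}e^{-\xi c}D_{h^{r,c}}(\acr rA),\qquad r^{-\xi Q(\xi)}e^{-\xi c}D_{h^{r,c}}(\aro rA)
\]
and their reciprocals are tight as $r\in(0,1]$ and $c\in\R$ vary.
\end{defn}

\begin{thm}\label{thm-weak}
Let $\xi>0$, and let $D$ be a stationary local metric which is tight across scales with parameter $\xi$. There is a deterministic $C\in(0,\infty)$ such that a.s.\ $D_h=CD_h^*$.
\end{thm}

The main uniqueness theorem of Ding and Gwynne~\cite[Theorem 1.13]{DG} assumes in addition that $D$ satisfies Weyl scaling. Under that assumption the uniformity in $c$ is automatic, and the conclusion extends at once to a GFF plus any continuous function. Without it, the axioms say nothing about fields whose laws are singular to that of $h$.

Each hypothesis of Theorem~\ref{thm-weak} is needed. The metric $D_h^*+\min\{D_h^*,1\}$ violates only Axiom I. Weighting $D_h^*$-lengths by $2+\tanh h_1(z)$ violates only Axiom II, and weighting them by $2+\sin(\operatorname{Re}z)$ violates only Axiom III. The Euclidean metric violates only tightness.

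The heart of the proof is the following rigidity statement.

\begin{thm}\label{thm-rigid}
Let $\xi>0$ and let $D$ be a stationary local metric. Suppose that for some deterministic $\Lambda\ge1$, a.s.
\begin{equation}\label{eq-bilip}
\Lambda^{-1}D_h^*\le D_h\le\Lambda D_h^* .
\end{equation}
Then there is a deterministic $C$ such that a.s.\ $D_h=CD_h^*$.
\end{thm}

\subsection{Covariant metrics}

As in~\cite{DG}, we call $D$ \emph{finite} if the following holds for each connected open set $U$ and each pair of disjoint non-degenerate continua in $U$: a.s.\ the continua are joined in $U$ by a path of finite $D_h$-length. For $a\in\C\setminus\{0\}$, we call $D$ \emph{$Q$-covariant under $a$} if a.s.
\[
D_h(au,av)=D_{h(a\cdot)+Q\log|a|}(u,v),\qquad\forall u,v\in\C .
\]
Our first application reduces the Weyl scaling hypothesis in~\cite[Theorem 1.2]{GM} and~\cite[Theorem 1.8]{DG} from all continuous functions to a single constant.

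\begin{cor}\label{cor-strong}
Let $\xi>0$, and let $D$ be a finite stationary local metric which is $Q(\xi)$-covariant under every $a>0$. If a.s.\ $D_{h+c}=e^{\xi c}D_h$ for one value of $c\ne0$, then $D_h$ is a.s.\ a deterministic multiple of $D_h^*$.
\end{cor}

If rotations are included, then the exponential and the parameter $\xi$ disappear from the axioms. We call $D$ \emph{monotone} if for each non-negative $f\in C_c^\infty(\C)$, a.s.\ $D_h\le D_{h+f}$.

\begin{thm}\label{thm-mono}
Let $Q>0$. There is exactly one $\xi$ with $Q(\xi)=Q$. Every finite, monotone, stationary local metric which is $Q$-covariant under all $a\in\C\setminus\{0\}$ is a.s.\ a deterministic multiple of the LQG metric with this parameter $\xi$.
\end{thm}

In particular the LQG metric is determined by its central charge. In~\cite{DG} this was only known for part of the range of $\xi$. We have not been able to settle the following stronger statement.

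\begin{prob}
Does Theorem~\ref{thm-mono} hold without monotonicity?
\end{prob}

\subsection{Outline}

Section~\ref{sec-prelim} collects estimates for $D^*$, whose existence and scale covariance we take from~\cite{DG}. Section~\ref{sec-bilip} reduces Theorem~\ref{thm-weak} and Corollary~\ref{cor-strong} to Theorem~\ref{thm-rigid}, by the covering argument of~\cite{GMlocal,DGconst}.

Theorem~\ref{thm-rigid} is proved in Sections~\ref{sec-core} and~\ref{sec-construct}. Without Weyl scaling, the behavior of $D$ in a small square may depend on the height of the field there. Shortcuts found at one height then say nothing about another. We therefore follow a $D$-geodesic and differentiate $D^*$ along it. Suppose that the ratio of $D$ to $D^*$ is less than $\lambda$ at a typical point. We show that crossings with ratio above $\lambda$ must be unlikely at the scales and heights seen from that point. Otherwise a bump function could force the geodesic through one of them, and a first moment bound would contradict differentiability. An unlikely event remains unlikely after a bounded change of height. This gives $D_{h+c}\le e^{\xi c}D_h$, and the theorem follows quickly. Forcing a geodesic through a local configuration with a bump function is an idea from~\cite{GM,DG}. The differentiation argument takes the place of confluence in~\cite{GM} and of the counting argument in~\cite{DG}.

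In Section~\ref{sec-mono} we derive~\eqref{eq-bilip} for monotone covariant metrics from a sharp threshold estimate and a Russo--Seymour--Welsh (RSW) estimate.

\section{Preliminaries}\label{sec-prelim}

\subsection{Notational conventions and basic facts}

We write $\A_{a,b}(z)=\{w:a<|w-z|<b\}$ and omit the center of a ball or annulus when it is $0$. Set
\[
\A=\A_{2,100},\qquad\Ain=\A_{2,4},\qquad\Aout=\A_{90,100},\qquad w(r,x)=r^{\xi Q}e^{\xi x}.
\]
A half-open dyadic square $S$ of generation $j$ has side $r_S=2^{-j}$ and center $z_S$. For $X\subset\C$ we put $X_S=z_S+r_SX$. The square of generation $j$ which contains $z$ is $S_j(z)$. A \emph{$\Theta$-quasi-geodesic} is a path of finite length such that the length of each segment is at most $\Theta$ times the distance between its endpoints.

By lower semicontinuity, disjoint compact sets are at positive distance. So paths of diameter at least $\delta$ in a bounded set have length bounded below. It also follows that paths of finite length can be parametrized by length, and that the resulting paths in a bounded set are equicontinuous. Hence shortest paths within a closed ball exist. Events defined by the existence of a path are analytic, and we complete all $\sigma$-algebras.

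We use the following facts about $D^*$.
\begin{itemize}
\item It is defined for a GFF plus any continuous function. It is a finite stationary local metric, satisfies Weyl scaling, and is $Q(\xi)$-covariant under all $a\ne0$ \cite[Theorem 1.8, Proposition 1.9]{DG}.
\item Points at finite distance are joined by geodesics, and the distance from a compact set to $\partial B_R$ tends to $\infty$ with $R$ \cite[Proposition 1.12, Lemma 3.12]{Pfeffer}.
\item The $D^*_{h-h_1(0)}$-distance between two fixed disks has finite mean \cite[Lemma 2.6]{DG}.
\item For each $\Theta$ and each fixed $z$, there are a.s.\ arbitrarily small $\rho$ such that
\begin{equation}\label{eq-block}
\Theta\,D_h^*(\aro\A_{2\rho,3\rho}(z))<D_h^*(\acr\A_{\rho,2\rho}(z));
\end{equation}
see the proof of~\cite[Lemma 2.14]{DG}.
\end{itemize}

We also use Kirchheim's differentiation theorem~\cite{Kirchheim}. If $P$ is a Lipschitz curve in a metric space $(X,d)$, then for a.e.\ $\tau$ there is a \emph{speed} $v(\tau)$ such that
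\begin{equation}\label{eq-diff}
d(P(s),P(t))=v(\tau)|t-s|+o(|s-\tau|+|t-\tau|).
\end{equation}
The length of $P$ is $\int v$.

\subsection{White noise decomposition}

Let $\mathsf k\ge0$ be smooth, radial, radially non-increasing and supported in $B_{1/2}$, with $\int\mathsf k^2=1$. Then $\mathsf K=\mathsf k*\mathsf k$ is radially non-increasing, vanishes outside $B_1$, and has $\mathsf K(0)=1$. For a white noise $W$ on $\C\times\R$, define as in~\cite{DF}
\[
\phi^r(z)=\int_{\log(1/r)}^\infty\int_\C e^u\,\mathsf k(e^u(z-y))\,W(dy,du),\qquad\phi=\phi^1 .
\]
The distribution $\phi^r$ has covariance $\int_{\log(1/r)}^\infty\mathsf K(e^u(z-z'))\,du$. Its law is invariant under isometries, and $\phi^r(r\cdot)$ has the law of $\phi$. Its restriction to a set depends only on the noise within distance $r/2$ of that set. Integrating over all $u\in\R$ gives the whole-plane GFF modulo additive constant. So, up to equivalence of laws, $h=\psi+\phi$ with $\psi$ smooth and independent of the noise on $\{u\ge0\}$.

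The spectral density of $\phi$ is a multiple of $|p|^{-2}\int_0^{|p|}v\,\hat{\mathsf k}(v)^2dv\asymp(1+|p|^2)^{-1}$. Hence its Cameron--Martin space is $H^1(\C)$. It follows that for smooth $f$, the laws of $\phi^r+f$ and $h$ are equivalent on every bounded set. Moreover, suppose that $|f|+r|\nabla f|\le M$ on $B_{101r}(z)$, and that $F$ depends only on the field in $B_{100r}(z)$. By a cutoff, scaling and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq-ac}
C_M^{-1}\,\PP[\phi^r\in F]^2\le\PP[\phi^r+f\in F]\le C_M\,\PP[\phi^r\in F]^{1/2}.
\end{equation}

By locality, a stationary local metric assigns lengths $\len_g$ to paths for every field $g$ whose law is locally equivalent to that of $h$. Distances across and around annuli are then also defined. If two such fields agree on an open set, their length elements agree there. We write $\len_g^*$ for $D_g^*$-length.

\subsection{Independence across scales}

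Let $g=\psi+\phi$, where $\psi$ is smooth and independent of the noise on $\{u\ge0\}$. Unless we say otherwise, $g=h$. Define the \emph{height} and \emph{weight} of a dyadic square by
\[
x_S=\lfloor(g-\phi^{r_S})(z_S)\rfloor,\qquad w_S=w(r_S,x_S),
\]
and write $x_j(z)$ and $w_j(z)$ when $S=S_j(z)$.

An \emph{annular family} assigns to each $S$ and $x\in\Z$ a set $E_S(x)$ of fields, depending only on the restriction to $\A_S$. Its \emph{failure probability} is $\PP[\phi^{r_S}+x\notin E_S(x)]$. We call $S$ \emph{$q$-unlucky} if the failure probability at $x=x_S$ is at most $q$ but $g\notin E_S(x_S)$. The next lemma is a version of~\cite[Lemma 3.1]{GMlocal} for events which depend on the additive constant.

\begin{lem}\label{lem-scales}
There is a constant $C_0$, and for each $\ep>0$ there is $q(\ep)>0$, such that the following holds for each annular family, each bounded $X\subset\C$ and each $n$. Outside an event of probability at most $C_X2^{-n}$, if $|\nabla\psi|^2\le n$ on $B_{200}(X)$, then for every $z\in X$,
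\[
\sum_{j=1}^n|x_j(z)-x_{j-1}(z)|^2\le C_0n
\quad\text{and}\quad
\#\{1\le j\le n:S_j(z)\text{ is $q(\ep)$-unlucky}\}\le\ep n .
\]
In particular, a.s.\ both bounds hold for all large $n$.
\end{lem}

\begin{proof}
There are $O(4^n)$ possible sequences $S_0(z),\dots,S_n(z)$. Fix one, with centers $z_j$ and sides $r_j$. Let $M_j$ be the supremum of $r_j|\nabla(g-\phi^{r_j})|$ over $B_{101r_j}(z_j)$. Put $\Delta_i=\phi^{r_{i-1}}-\phi^{r_i}$, and let $G_i$ be the supremum of $|\Delta_i|+r_i|\nabla\Delta_i|$ over $B_{102r_i}(z_i)$. The $G_i$ for $i\ge1$ are i.i.d.\ with Gaussian tails. With $G_0=\sqrt n$,
\[
M_j\le\sum_{i=0}^j2^{i-j}G_i,\qquad|x_j-x_{j-1}|\le1+G_j+M_{j-1}.
\]
So for large $C_0$ we have $\sum_{j\le n}(M_j^2+|x_j-x_{j-1}|^2)\le C_0n$, except with probability $8^{-n}$. Then $M_j>M:=(2C_0/\ep)^{1/2}$ for at most $\ep n/2$ values of $j$.

The restriction of $\phi^{r_j}$ to $\A_{S_j}$ is independent of the collection consisting of $g-\phi^{r_i}$ for $i\le j$ and of $\phi^{r_i}|_{\A_{S_i}}$ for $i\le j-8$, since it uses a disjoint part of the noise. Given this collection, \eqref{eq-ac} shows that the event that $M_j\le M$ and $S_j$ is $q$-unlucky has probability at most $C\sqrt q$, with $C=C(M)$. In a given residue class modulo $8$, this event therefore occurs $\ep n/16$ times or more with probability at most $2^n(C\sqrt q)^{\ep n/16}$. For small $q$ this is at most $8^{-n}$. A union bound finishes the proof.
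\end{proof}

Put $q_0=q(1/100)$. Call $S$ \emph{regular} if $D_g^*(\aro\Aout_S)\le A_0w_S$ and every path in $\A_S$ of diameter at least $r_S$ has $\len_g^*\ge w_S/A_0$. By Weyl scaling and covariance, the failure probability does not depend on $S$ or $x$. We fix $A_0\ge1$ so that it is at most $q_0$. Then a.s., at every point, the irregular generations have upper density at most $1/100$.

\subsection{Regularity of quasi-geodesics}

The first two lemmas are variants of~\cite[Lemma 2.12]{DG}.

\begin{lem}\label{lem-decay}
Let $P$ be a $\Theta$-quasi-geodesic through $z$ for a length metric $d$. Let $\mathcal J$ be a set of generations. Suppose that for each $j\in\mathcal J$, with $S=S_j(z)$, the endpoints of $P$ lie outside $(B_{100})_S$, and there is $m_j>0$ with
\[
d(\aro\Aout_S)\le Am_j,\qquad d(\acr\Ain_S)\ge m_j/A .
\]
Then the part of $P$ between its first and last visits to $(B_{90})_S$ has length at most $\Theta Am_j$. Moreover, for $j<j'$ in $\mathcal J$ we have $m_{j'}\le Ce^{-c\,\#(\mathcal J\cap[j,j'])}m_j$, where $C,c>0$ depend only on $\Theta$ and $A$.
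\end{lem}

\begin{proof}
The path meets every loop in $\Aout_S$ before and after its visits to $(B_{90})_S$. This gives the first claim. Let $T_j$ be the length of $P\cap(B_{90})_{S_j(z)}$, which is non-increasing in $j$. For $j\in\mathcal J$ we have $m_j/A\le T_j-T_{j+8}\le T_j\le\Theta Am_j$. Hence $T_{j+8}\le(1-\Theta^{-1}A^{-2})T_j$, and the second claim follows.
\end{proof}

\begin{lem}\label{lem-loops}
Let $R(\ep,\delta)$ be the set of fields $g$ such that
\[
D_g^*(\aro\A_{\delta,1/4}(y))\le\ep\,D_g^*(\acr\A_{\delta,1/4}(y)),\qquad\forall y\in\A_{3,80}.
\]
For each $\ep>0$, we have $\PP[\phi\in R(\ep,\delta)]\to1$ as $\delta\to0$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem-scales} with $g=\phi$. For large $n$, each $y$ has at least $n/10$ regular generations in $[10,n]$ which lie in one residue class modulo $8$. The corresponding annuli $\A_S$ are disjoint, surround $y$, and lie in $\A_{2^{-n},1/4}(y)$. The distance across the latter annulus is thus at least $A_0^{-1}\sum w_S$, and the distance around it is at most $A_0\min w_S$. The ratio is at most $10A_0^2/n$.
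\end{proof}

We have no exact control of $D$ where a bump function is not constant. The next lemma makes such regions negligible.

\begin{lem}\label{lem-thin}
Let $\Sigma\subset\A_{3,80}$ be a finite union of closed line segments and let $\Theta,\ep,q>0$. There are $\kappa>0$ and a set $F$ of fields, depending only on the restriction to $\A$, such that $\PP[\phi\in F]\ge1-q$ and the following holds. If $g\in F$, then every $\Theta$-quasi-geodesic $P$ for $D_g^*$ with endpoints outside $B_{100}$ satisfies $\len_g^*(P\cap\overline{B_\kappa(\Sigma)})\le\ep$.
\end{lem}

\begin{proof}
We may assume that $\Sigma$ is a single segment, contained in a line $\mathsf L$. Let $S$ be a dyadic square whose center is within $2r_S$ of $\mathsf L$, and let $p_\pm$ be the points of $\mathsf L\cap\partial B_{10r_S}(z_S)$. Call $S$ \emph{good} if:
\begin{itemize}
\item at each of $p_\pm$, the inequality~\eqref{eq-block} holds for $g$ with some $\rho\in[10\eta r_S,r_S]$;
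\item every path in $\A_S$ of diameter at least $\eta r_S$ has $\len_g^*\ge A^{-1}D_g^*(\aro\Aout_S)$.
\end{itemize}
Choose $\eta$ small and then $A$ large, so that the failure probability is at most $q_0$.

Suppose that $P$ meets a small good square $S$ near $\Sigma$. By~\eqref{eq-block}, $P$ avoids $B_{10\eta r_S}(p_\pm)$. So it crosses $\partial B_{10r_S}(z_S)$ at distance at least $5\eta r_S$ from $\mathsf L$. It therefore has a segment $P_S\subset B_{11r_S}(z_S)$ of diameter $\eta r_S$ at distance at least $\eta r_S$ from $\mathsf L$. As in Lemma~\ref{lem-decay},
\[
\len_g^*(P\cap B_{90r_S}(z_S))\le\Theta D_g^*(\aro\Aout_S)\le\Theta A\,\len_g^*(P_S).
\]

Let $F_n$ be the event that every point within $2^{-2n}$ of $\Sigma$ lies in a good square of generation in $(n,2n]$. Its probability tends to $1$ by Lemma~\ref{lem-scales}. Put $m(\kappa)=\len_g^*(P\cap\overline{B_\kappa(\Sigma)})$, $\kappa'=\eta2^{-2n-1}$ and $\kappa''=20\cdot2^{-n}$. On $F_n$, cover $P\cap\overline{B_{\kappa'}(\Sigma)}$ by such squares. By Vitali's selection, there is a subfamily whose balls $B_{11r_S}(z_S)$ are disjoint and whose balls $B_{90r_S}(z_S)$ still cover. Hence
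\[
m(\kappa')\le\Theta A\,\bigl(m(\kappa'')-m(\kappa')\bigr),
\]
so $m(\kappa')$ is at most a fixed fraction of $m(\kappa'')$. Iterate this over finitely many widely separated values of $n$. Since $m(1)\le\Theta D_g^*(\aro\Aout)$, which is bounded with high probability, the lemma follows.
\end{proof}

\section{Bi-Lipschitz equivalence}\label{sec-bilip}

\begin{lem}\label{lem-chain}
Let $d,d'$ be length metrics and let $P:[0,1]\to\C$ be a path. Suppose that each point of $P$ lies in arbitrarily small dyadic squares $S$ with $d'(\aro\Aout_S)\le C\,d(\acr\Ain_S)$. Then $d'(P(0),P(1))$ is at most $2C$ times the $d$-length of $P$.
\end{lem}

\begin{proof}
Assume that $P(0)\ne P(1)$ and let $\ep$ be small. Cover $P$ by finitely many balls $(B_2)_S$, with $S$ as in the statement and $r_S\le\ep$. Let $t_0=0$. Given $t_i$, choose one of these squares $S_i$ with $P(t_i)\in(B_2)_{S_i}$, and let $t_{i+1}$ be the next exit time from $(B_4)_{S_i}$. After finitely many steps there is no exit.

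For each completed step, choose a loop in $\Aout_{S_i}$ whose $d'$-length is at most $2C$ times the $d$-length of $P|_{[t_i,t_{i+1}]}$. It surrounds this segment, so the filled loops have connected union. If two filled loops meet but the loops do not, then they are nested. Hence the outermost loops have connected union. This union comes within $200\ep$ of both endpoints of $P$. Let $\ep\to0$ and use the lower semicontinuity of $d'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-weak} and Corollary~\ref{cor-strong}, assuming Theorem~\ref{thm-rigid}]
We claim that in both cases there is $A$ such that for all $r\le1$ and $x\in\Z$,
\begin{equation}\label{eq-tight}
\PP\bigl[D_{\phi^r+x}(\aro r\Aout)\le Aw(r,x),\ D_{\phi^r+x}(\acr r\Ain)\ge w(r,x)/A\bigr]\ge1-q_0 .
\end{equation}

For Theorem~\ref{thm-weak}, let $Z$ be an independent standard Gaussian. By hypothesis, the corresponding probability for $h^{r,x+Z}$ tends to $1$ as $A\to\infty$, uniformly in $r$ and $x$. After rescaling and subtracting $x$, the fields $h^{r,x+Z}$ and $\phi^r+x$ have two fixed, locally equivalent laws. This gives~\eqref{eq-tight}.

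For Corollary~\ref{cor-strong}, put $y=x+Q\log r$. By covariance, the two distances divided by $w(r,x)$ have the laws of $e^{-\xi y}D_{\phi+y}(\aro\Aout)$ and $e^{-\xi y}D_{\phi+y}(\acr\Ain)$. These are positive and finite, and their laws are periodic in $y$. They are tight over one period by~\eqref{eq-ac}.

By~\eqref{eq-tight} and Lemma~\ref{lem-scales}, a.s.\ every point lies in arbitrarily small regular squares on which $D_h$ obeys the two bounds in~\eqref{eq-tight}. Lemma~\ref{lem-chain}, applied in both directions, gives~\eqref{eq-bilip} with $\Lambda=2AA_0$.
\end{proof}

\section{The core argument}\label{sec-core}

In this section and the next we assume~\eqref{eq-bilip}. It then also holds for $h+c$ and for $h+f$ with $f\in C_c^\infty(\C)$. Every $D_h$-geodesic is a $\Lambda^2$-quasi-geodesic for $D_h^*$.

\subsection{Slow crossings and fast points}

\begin{defn}\label{def-slow}
Fix $\lambda,A>0$ and $\eta\in(0,1/10)$. A field $g$ has a \emph{slow crossing} at $(z,r,x)$ if there is a path $\pi\subset\A_{40r,60r}(z)$ with endpoints $u,v$ such that:
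\begin{enumerate}[(i)]
\item $\pi$ has diameter at most $3r$ and lies in a closed horizontal or vertical strip of width $r$, with $u$ on one boundary line and $v$ on the other;
\item $w(r,x)/A\le\len_g^*(\pi)\le Aw(r,x)$;
\item every path in $\A_{2r,100r}(z)$ from $B_{\eta r}(u)$ to $B_{\eta r}(v)$ has $\len_g\ge\lambda\len_g^*(\pi)$.
\end{enumerate}
Let $p_j(x)$ be the probability that $\phi^{2^{-j}}+x$ has a slow crossing at $(z,2^{-j},x)$. It does not depend on $z$. A point $z$ is \emph{$\lambda$-fast} if, for all rational $A$, $\eta$ and $p>0$, the set $\{j:p_j(x_j(z))\le p\}$ has upper density at least $1/2$.
\end{defn}

\begin{lem}\label{lem-fast}
Fix $\lambda>0$ and $c\in\R$. Almost surely, the following holds for every $\Lambda^2$-quasi-geodesic $P$ of $D_h^*$, parametrized by $D_h^*$-length. At a.e.\ time $\tau$ such that $P(\tau)$ is $\lambda$-fast, the $D_{h+c}$-speed of $P$ is at most $\lambda e^{\xi c}$.
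\end{lem}

\begin{proof}
Fix a rational $\ep>0$. Choose rationals $A\ge\Lambda^2A_0e^{\xi|c|}$ and $\eta$ with $\PP[\phi\in R(\ep,\eta)]\ge1-q_0$. Consider the annular family ``$g+c$ has no slow crossing at $(z_S,r_S,x)$''. By~\eqref{eq-ac}, there is $p>0$ such that its failure probability is at most $q_0$ whenever $p_j(x)\le p$. By Lemma~\ref{lem-scales}, a.s.\ every $\lambda$-fast point lies in arbitrarily small regular squares $S$ such that $h(z_S+r_S\cdot)\in R(\ep,\eta)$ and $h+c$ has no slow crossing at $(z_S,r_S,x_S)$.

Let $\tau$ be an interior time at which~\eqref{eq-diff} holds for $D_{h+c}$. Let $S\ni P(\tau)$ be a small square as above, and put $r=r_S$. Follow $P$ from a point of $\partial B_{50r}(z_S)$ until one of its coordinates has changed by $r$. This produces a segment $\pi=P|_{[s,t]}$ satisfying (i), with endpoints $u,v$. By regularity and Lemma~\ref{lem-decay},
\begin{equation}\label{eq-times}
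t-s\ge w_S/A_0,\qquad\max\{t-s,|s-\tau|,|t-\tau|\}\le\Lambda^2A_0w_S .
\end{equation}
Hence (ii) holds for $g=h+c$, and so (iii) fails. That is, some path from $B_{\eta r}(u)$ to $B_{\eta r}(v)$ has $\len_{h+c}\le\lambda e^{\xi c}(t-s)$.

Since $\pi$ crosses $\A_{\eta r,r/4}(u)$, this annulus contains a loop with $\len_h^*\le2\ep(t-s)$. The loop meets the path just found. It also meets $P$ on both sides of $u$, so its $D_h^*$-distance from $u$ is at most $2\Lambda^2\ep(t-s)$. The same holds at $v$. Therefore
\[
D_{h+c}(u,v)\le(\lambda e^{\xi c}+C\ep)(t-s),
\]
where $C$ depends only on $\Lambda$ and $\xi c$. Let $r\to0$, using~\eqref{eq-diff} and~\eqref{eq-times}, and then let $\ep\to0$.
\end{proof}

Fix disjoint closed disks $K_1,K_2$. Almost surely there is a $D_h$-geodesic between them. We do not know that it is unique, so we choose one, $P_h$, as a measurable function of $h$. Let $\mu_h$ be its $D_h$-length measure, viewed as a measure on $\C$. For $\mu_h$-a.e.\ $z$, let $\varrho_h(z)$ be the ratio of the $D_h$-speed of $P_h$ at $z$ to its $D_h^*$-speed.

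\begin{prop}\label{prop-fast}
For each $\lambda>0$, almost surely $\mu_h$-a.e.\ point $z$ with $\varrho_h(z)<\lambda$ is $\lambda$-fast.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm-rigid}, assuming Proposition~\ref{prop-fast}]
Fix $c$. Apply Proposition~\ref{prop-fast} and Lemma~\ref{lem-fast} with all rational $\lambda$. This gives $\len_{h+c}(P_h)\le e^{\xi c}\len_h(P_h)$, and hence $D_{h+c}(K_1,K_2)\le e^{\xi c}D_h(K_1,K_2)$. Shrinking rational disks to points and using lower semicontinuity, we get $D_{h+c}\le e^{\xi c}D_h$ a.s. The same holds with $h+c$ and $-c$ in place of $h$ and $c$. Thus a.s.
\[
D_{h+c}=e^{\xi c}D_h .
\]
Consequently $p_j(x)$ does not depend on $x$. For each $\lambda$, either every point is $\lambda$-fast or none is, and the alternative is deterministic.

Let $C$ be the infimum of those $\lambda$ such that $\PP[\mu_h(\varrho_h<\lambda)>0]>0$ for some pair of rational disks. Then $\varrho_h\ge C$ a.e.\ for every such pair. So $D_h(K_1,K_2)\ge CD_h^*(K_1,K_2)$, and hence $D_h\ge CD_h^*$. If $\lambda>C$, then some point is $\lambda$-fast by Proposition~\ref{prop-fast}, so every point is. Lemma~\ref{lem-fast} with $c=0$, applied to $D_h^*$-geodesics, gives $D_h\le\lambda D_h^*$.
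\end{proof}

\subsection{Properties of events and bump functions}

The following proposition is proved in Section~\ref{sec-construct}. We write $(\cdot,\cdot)_\nabla$ for the Dirichlet inner product.

\begin{prop}\label{prop-force}
Fix $0<\lambda'<\lambda$, parameters $A,\eta$ as in Definition~\ref{def-slow}, and $p>0$. There is $\ell_+>0$ such that for each sufficiently large integer $k$ there exist:
\begin{itemize}
\item a constant $C_1$;
\item an annular family $E_S(x)$ with all failure probabilities at most $q_0$;
\item functions $f_{i,c}\in C_c^\infty(\A)$, affine in $c$, where $i$ ranges over a finite set and $|c|\le2k^2$;
\end{itemize}
with the following property. Call a square $S$ of generation $j$ \emph{usable} if it is regular, $h\in E_S(x_S)$, $P_h$ meets $S$, $(B_{100})_S$ is disjoint from $K_1\cup K_2$, and there is an integer $l$ with
\begin{equation}\label{eq-usable}
|l-x_S|\le k^2,\qquad p_{j+k}(l)>p,\qquad A\,w(2^{-j-k},l)\le\ell_+w_S .
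\end{equation}
Almost surely, for each usable $S$, the following holds for a set of $c$ of Lebesgue measure at least $1/C_1$. For some $i$, the function $f=f_{i,c}((\cdot-z_S)/r_S)$ satisfies $|(h,f)_\nabla|\le C_1$, and every $D_{h+f}$-geodesic $P'$ from $K_1$ to $K_2$, parametrized by length, has a segment $P'([s,t])\subset(B_{100})_S$ with
\begin{equation}\label{eq-forced}
t-s\ge w_S/C_1,\qquad t-s\ge\lambda'D^*_{h+f}(P'(s),P'(t)).
\end{equation}
\end{prop}

\subsection{Proof of Proposition~\ref{prop-fast}}

Fix $\lambda'<\lambda$ and $A,\eta,p$. Let $B$ be the set of $z\in P_h\setminus(K_1\cup K_2)$ such that $\{j:p_j(x_j(z))>p\}$ has lower density greater than $1/2$. It suffices to show that a.s.\ $\mu_h(B\cap\{\varrho_h<\lambda'\})=0$.

\medskip\noindent\textit{Step 1: many squares are usable.}
Let $z\in B$. We try $l=x_{j+k}(z)$ in~\eqref{eq-usable}. The second condition holds for a set of $j$ of lower density greater than $1/2$. By Lemma~\ref{lem-scales} and Markov's inequality, the first condition fails with upper density $O(1/k)$.

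Outside a set of upper density $4/100$, the generations $j$ and $j+k$ are regular, and so are half of the generations in $[j,j+k]$. For such $j$, Lemma~\ref{lem-decay} gives $w_{j+k}(z)\le Ce^{-ck}w_j(z)$. This implies the third condition if $k$ is large. Finally, $h\notin E_S(x_S)$ with upper density at most $1/100$. So we can fix a deterministic $k$ such that a.s., for each $z\in B$, the set of $j$ for which $S_j(z)$ is usable has lower density at least $1/4$.

\medskip\noindent\textit{Step 2: a first moment bound.}
So far we have only used almost sure statements, so we may change the law of the additive constant to an equivalent one. Let $h_1(0)$ be independent of $W$, with density proportional to $e^{-(1+\xi)|x|}$. Then $\E\mu_h(\C)<\infty$. The functions $f$ in Proposition~\ref{prop-force} have bounded supremum and bounded Dirichlet energy. By the Cameron--Martin formula, for all measurable $F\ge0$,
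\begin{equation}\label{eq-rn}
\E\bigl[F(h+f)\,;\,|(h,f)_\nabla|\le C_1\bigr]\le C\,\E F(h),
\end{equation}
where $C$ does not depend on $S$, $i$ or $c$.

Let $Z_j(h)$ be the union of the non-trivial segments of $P_h$ which have diameter at most $200\cdot2^{-j}$ and whose $D_h$-length is at least $\lambda'$ times the $D_h^*$-distance between their endpoints. These sets decrease in $j$. By~\eqref{eq-diff}, their intersection is contained in $\{\varrho_h\ge\lambda'\}$ up to a $\mu_h$-null set.

A usable square $S$ of generation $j$ has $\mu_h(S)\le\Lambda A_0w_S$. So~\eqref{eq-forced} gives, with $f$ as in Proposition~\ref{prop-force},
\begin{equation}\label{eq-pathwise}
\mu_h(S)\mathbf 1_{S\text{ usable}}\le C\sum_i\int_{-2k^2}^{2k^2}\mathbf 1_{|(h,f)_\nabla|\le C_1}\;\mu_{h+f}\bigl(Z_j(h+f)\cap(B_{100})_S\bigr)\,dc .
\end{equation}
Let $\Phi(h,z)\ge0$ be a bounded Lipschitz function of $z$ and of finitely many pairings of $h$ with test functions. Since $f$ is bounded and has small support, $\Phi(h,z)\le\Phi(h+f,z')+o_j(1)$ uniformly over $z,z'\in(B_{100})_S$. Insert this in~\eqref{eq-pathwise}, take expectations using~\eqref{eq-rn}, and sum over the squares of generation $j$. The balls $(B_{100})_S$ have bounded overlap, so
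\[
\E\int\Phi(h,z)\mathbf 1_{S_j(z)\text{ usable}}\,d\mu_h\le C\,\E\int_{Z_j(h)}\Phi(h,z)\,d\mu_h+o_j(1).
\]
Here $C$ does not depend on $j$ or on $\Phi$.

\medskip\noindent\textit{Step 3: conclusion.}
Average over $j\le n$ and let $n\to\infty$. By Step 1, Fatou's lemma and dominated convergence,
\[
\frac14\,\E\int_B\Phi\,d\mu_h\le C\,\E\int_{\{\varrho_h\ge\lambda'\}}\Phi\,d\mu_h .
\]
Both sides are integrals of $\Phi$ against finite measures on pairs $(h,z)$. The inequality therefore extends to all bounded measurable $\Phi\ge0$. Taking $\Phi=\mathbf 1\{\varrho_h(z)<\lambda'\}$ makes the right side zero.\qed

\section{Constructing events and bump functions}\label{sec-construct}

We now prove Proposition~\ref{prop-force}. We use units in which $z_S=0$, $r_S=1$ and $w(r_S,x)=1$. Put
\[
\gamma=\frac1{\Lambda A_0},\qquad L=\Lambda A_0,\qquad\mathsf W=\{5<|z|_\infty<20\},\qquad\mathsf O=\{|z|_\infty\ge20\}.
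\]
The bump function will turn $\mathsf W$ into a high wall. Two nearly free channels will lead through the wall, from the points where $P_h$ enters and leaves it to the two ends of a slow crossing.

\subsection{Definition of the event and the bump functions}

The set $E_S(x)$ consists of the fields $g$ which satisfy conditions (1)--(6) below. We choose the constants in order, so that each condition fails for $\phi^{r_S}+x$ with probability at most $q_0/10$. Only condition (2) involves $D$. The probabilities of the others do not depend on $S$ or $x$.

\medskip\noindent\textbf{(1)} Choose $\delta<1/10$ by Lemma~\ref{lem-loops}, and then $m>0$. We require that $g\in R(\gamma/(20\Lambda^2L),\delta)$, and that every path in $\A$ of diameter at least $\delta/2$ has $\len_g^*\ge m$.

\medskip
Set $\ell_+=\min\{\gamma,m\}/(10\Lambda^2)$. Let $k$ be large and put $\rho=2^{-k}$. Place \emph{sites} at spacing $300\rho$ on the segment from $10-5i$ to $10+5i$.

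\medskip\noindent\textbf{(2)} For each integer $l$ with $|l-x|\le k^2$ and $p_{j+k}(l)>p$, we require a site $y$ such that the set of $c\in[-2k^2,2k^2]$ for which $g+c$ has a slow crossing at $(y,\rho,l)$ has measure at least $p_1$.

\medskip
To see that this is likely for a suitable $p_1>0$, write $g=x+\chi+\phi^\rho$ with $\chi=\phi-\phi^\rho$. By Markov's inequality, there is $M_0$ such that for all large $k$ the following holds with probability at least $1-q_0/20$: at least half of the sites satisfy $|\chi(y)|\le k^2/2$ and $\rho|\nabla\chi|\le M_0$ on $B_{101\rho}(y)$. Condition on $\chi$ and take such a site. By~\eqref{eq-ac}, for each $c$ with $|x+\chi(y)+c-l|\le1/2$, a slow crossing has probability at least $2p_1$, where $p_1=p_1(p,M_0)$. So the site satisfies the requirement with probability at least $p_1$. Different sites are conditionally independent, and their number is of order $2^k$. A union bound over $l$ gives the claim for large $k$.

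A \emph{design} consists of the following data.
\begin{itemize}
\item Points $a',b'$ in a fixed finite $\delta/100$-net of $\partial\mathsf O$, with $|a'-b'|\ge0.9\,\delta$.
\item Points $u',v'$ in a fixed finite $\eta\rho/100$-net of $\mathsf W$, and a coordinate direction. We require that $u',v'$ be within $\eta\rho/100$ of the endpoints of some path in $\A_{40\rho,60\rho}(y)$, for a site $y$, which crosses a strip in this direction as in Definition~\ref{def-slow}(i).
\end{itemize}
There are finitely many designs. Let $Q_a,Q_b$ be the open squares of half-side $\delta/10$ centered at $a',b'$. Let $Q_u,Q_v$ be those of half-side $\eta\rho/10$ centered at $u',v'$. If the direction is horizontal, with $u'$ on the left, put
\[
U=(\operatorname{Re}u'-\eta\rho/20,\ \operatorname{Re}v'+\eta\rho/20)\times(\operatorname{Im}u'-4\rho,\ \operatorname{Im}u'+4\rho),
\]
and define $U$ similarly in the other cases. Then $U$ contains the $\eta\rho/25$-neighborhood of each such path, and $Q_u,Q_v$ protrude from $U$.

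Joining squares by thin disjoint corridors, fix connected open sets $C_a\supset Q_a\cup Q_u$ and $C_b\supset Q_b\cup Q_v$. We take their closures disjoint from each other and from $\{|z|_\infty\le5\}$, with
\[
\overline C_a\cap\mathsf O\subset\overline Q_a,\qquad\overline C_a\cap\overline U\subset\overline Q_u,\qquad\overline C_b\cap\mathsf O\subset\overline Q_b,\qquad\overline C_b\cap\overline U\subset\overline Q_v .
\]
Choose $\zeta<\rho$ so small that for every design, the $2\zeta$-neighborhoods of $\mathsf O,C_a,U,C_b$ miss $\{|z|_\infty\le5\}$ and intersect in the same cyclic pattern. We also ask that the four intersections lie in $B_{\delta/5}(a')$, $B_{\eta\rho/5}(u')$, $B_{\eta\rho/5}(v')$ and $B_{\delta/5}(b')$, respectively. Write $N(\cdot)$ for the open $\zeta$-neighborhood.

\medskip\noindent\textbf{(3)} Choose $A_1$, using the finiteness of $D^*$. We require that every path in $\A$ of diameter at least $\zeta/2$ has $\len_g^*\ge1/A_1$. For each design we also require a path $X_a\subset C_a$ with $\len_g^*\le A_1$ which contains a loop in $Q_a$ surrounding $\overline{B_{\delta/100}(a')}$ and a loop in $Q_u$ surrounding $\overline{B_{\eta\rho/100}(u')}$. We require an analogous path $X_b\subset C_b$.

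\medskip
Put $\ell_-=\rho^{\xi Q}e^{-\xi k^2}/A$. Choose $\ep\le\min\{\gamma/100,\ell_-/4\}$ such that $\lambda\ell-\ep\ge\lambda'(\ell+4\ep)$ for all $\ell\ge\ell_-$. Then choose $M$ such that
\begin{equation}\label{eq-M}
e^{\xi M}>\max\{\Lambda^2e^{2\xi k^2},\ \Lambda A_1L,\ \Lambda A_1/\ep\}.
\end{equation}

\noindent\textbf{(4)} Choose $\delta'<\zeta/2$ by Lemma~\ref{lem-loops}. We require that $g\in R(\ep e^{-\xi M}/(2\Lambda L),\delta')$.

\medskip
Consider the square grid of mesh $\delta'/10$. Let $\Sigma$ be the union of its edges in $\A_{4,40}$, of $\partial\mathsf W$, and of the boundaries of all the rectangles $U$.

\medskip\noindent\textbf{(5)} Choose $\kappa<\min\{\delta'/10,\eta\rho/25\}$ by Lemma~\ref{lem-thin}, applied with $\Theta=\Lambda^2e^{2\xi M}$ and with $\ep e^{-\xi M}/\Lambda$ in place of $\ep$. We require that $g$ lie in the resulting set $F$. We call $\overline{B_\kappa(\Sigma)}$ the \emph{layer}.

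\medskip
The index $i$ consists of a design and a union $T\subset\A_{4,40}$ of closed grid squares. Consider the step function equal to
\[
-M\text{ on }T,\qquad c\text{ on }U\setminus T,\qquad M\text{ on }\mathsf W\setminus(U\cup T),\qquad0\text{ elsewhere}.
\]
Let $f_{i,c}$ be its convolution with a smooth probability density supported in $B_\kappa$. Then $|f_{i,c}|\le M$, and $f_{i,c}$ equals the step function off the layer.

\medskip\noindent\textbf{(6)} Choose $C_1\ge\max\{1/p_1,1/(\lambda'\ell_-)\}$. We require that $|(g,f_{i,c})_\nabla|\le C_1$ for all $i$ and $c$.

\subsection{Proof of Proposition~\ref{prop-force}}

\noindent\textit{Step 1: choice of the bump function.}
Let $S$ be usable. Let $a$ and $b$ be the first and last points of $P_h$ in $\{|z|_\infty\le20\}$. By regularity, the $D_h$-length of $P_h$ between them is at least $\gamma$, and the $D_h$-length of $P_h\cap B_{90}$ is at most $L$. By (1), there are loops $\pi_a\subset\A_{\delta,1/4}(a)$ and $\pi_b\subset\A_{\delta,1/4}(b)$ with $\len_h\le\gamma/10$. It follows that $|a-b|\ge\delta$, since otherwise $\pi_a$ would shorten $P_h$.

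Take $l$ as in~\eqref{eq-usable}, and take $y$ and $c$ as in (2). Let $\pi$ be a slow crossing for $h+c$, with endpoints $u,v$. Then $\ell:=\len_{h+c}^*(\pi)$ lies in $[\ell_-,\ell_+]$. Choose a design which approximates $a,b,u,v$. Let $T$ be the union of the grid squares within distance $\delta'/10$ of $X_a\cup X_b$, and let $f$ be the resulting bump function. Then $f=-M$ on $X_a\cup X_b$ and $f\le c$ on $\pi$. Also, $T':=\overline{B_\kappa(T)}$ lies within $\delta'/2$ of $X_a\cup X_b$.

By Fubini's theorem, a.s.\ locality and~\eqref{eq-bilip} apply to $h+c$ and to all the fields $h+f_{i,c}$ for a.e.\ $c$. We assume that $c$ is such a value. Let $P'$ be a $D_{h+f}$-geodesic from $K_1$ to $K_2$. Both $P_h$ and $P'$ are $\Theta$-quasi-geodesics for $D_h^*$. By (5), \eqref{eq-M} and locality, the length elements along them compare as follows.
\begin{enumerate}[(a)]
\item The layer contributes at most $\ep$ to each of $\len_h$, $\len_{h+c}$ and $\len_{h+f}$.
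\item Off the layer, $\len_{h+f}=\len_h$ where $f=0$, and $\len_{h+f}=\len_{h+c}$ where $f=c$.
\item Where $f=M$ we have $\len_{h+f}\ge\max\{\len_h,\len_{h+c}\}$. Where $f=-M$ we have $\len_{h+f}\le\len_h$.
\end{enumerate}

\noindent\textit{Step 2: the bump function shortens the distance.}
Consider $P_h$ before $a$, then $X_a$, $\pi$, $X_b$, and $P_h$ after $b$. Each of these paths meets the next. By (a)--(c) and~\eqref{eq-M},
\begin{equation}\label{eq-gain}
D_{h+f}(K_1,K_2)\le D_h(K_1,K_2)-\gamma+3\ep+\Lambda\ell\le D_h(K_1,K_2)-\gamma/2 .
\end{equation}

\noindent\textit{Step 3: the new geodesic uses both channels.}
Since $f=0$ on $\Aout$, we have $\len_{h+f}(P'\cap B_{90})\le L$. By (3) and~\eqref{eq-M}, $P'$ has no segment of diameter $\zeta/2$ on which $f=M$. Hence
\begin{equation}\label{eq-contained}
P'\subset N(\mathsf O)\cup N(C_a)\cup N(U)\cup N(C_b).
\end{equation}
For the same reason, $P'$ stays in $N(\mathsf O)$ before its first visit to $T'$ and after its last visit. On these two outer parts $f\ge0$. By (a)--(c), their total $\len_h$ exceeds their total $\len_{h+f}$ by at most $\ep$.

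By~\eqref{eq-gain}, $P'$ must therefore visit $T'$. Let $s_0$ and $t_0$ be the first and last such times. Each of $P'(s_0)$ and $P'(t_0)$ lies in $B_{\delta/4}(a)\cup B_{\delta/4}(b)$. If they were in the same ball, then $\pi_a$ or $\pi_b$ would join the two outer parts. This would give $D_h(K_1,K_2)\le D_{h+f}(K_1,K_2)+\ep+\gamma/10$, contrary to~\eqref{eq-gain}. Reversing $P'$ if necessary, we may assume that $P'(s_0)$ is within $\delta'/2$ of $X_a$ and that $P'(t_0)$ is within $\delta'/2$ of $X_b$.

\medskip\noindent\textit{Step 4: an upper bound for $D_{h+f}^*$.}
Before time $s_0$, the path $P'$ crosses $\A_{\delta',1/4}(P'(s_0))$ along a segment on which $f\ge0$. This segment has $\len_h^*\le\Lambda L$. By (4), the annulus contains a loop with $\len_{h+f}^*\le\ep$. The loop meets $X_a$, and it meets $P'$ at a time $s<s_0$. Define $t>t_0$ in the same way. Following the two loops, $X_a$, $\pi$ and $X_b$, we get
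\begin{equation}\label{eq-upper}
D_{h+f}^*(P'(s),P'(t))\le\ell+4\ep .
\end{equation}

\noindent\textit{Step 5: a lower bound for $D_{h+f}$.}
By~\eqref{eq-upper} and~\eqref{eq-bilip}, $t-s\le2\Lambda\ell_+<m/\Lambda$. By (1), $P'|_{[s,t]}$ has no segment in $\A$ of diameter $\delta/2$ on which $f\ge0$. In particular it stays in $B_{100}$.

The path $P'|_{[s_0,t_0]}$ has a segment from $\overline{N(C_a)}$ to $\overline{N(C_b)}$ whose interior avoids both sets. By~\eqref{eq-contained}, this interior lies in $N(\mathsf O)$ or in $N(U)$. In the first case the segment joins $B_{\delta/4}(a)$ to $B_{\delta/4}(b)$ within $\{f\ge0\}$, which we have just excluded. So it joins $B_{\eta\rho}(u)$ to $B_{\eta\rho}(v)$ within $\A_{2\rho,100\rho}(y)$. Off the layer, $f$ equals $c$ or $M$ along it. By Definition~\ref{def-slow}(iii) and (a)--(c),
\[
t-s\ge\lambda\ell-\ep\ge\lambda'(\ell+4\ep).
\]
Together with~\eqref{eq-upper}, this gives~\eqref{eq-forced}.\qed

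\section{Monotone metrics}\label{sec-mono}

In this section $D$ satisfies the hypotheses of Theorem~\ref{thm-mono}, and $\xi$ is any number with $Q(\xi)=Q$. Our goal is~\eqref{eq-bilip}. By covariance, the lengths of the paths $z+rP$ for the field $\phi^r+x$ have the same law as the lengths of the paths $P$ for the field $\phi+x+Q\log r$. We call $x+Q\log r$ the \emph{level}. A family of paths is \emph{$(y,\ell)$-cheap} if it contains a path with $\len_{\phi+y}<\ell$.

\subsection{A sharp threshold estimate}

We combine hypercontractivity with an average over translations, following the approach to variance bounds in~\cite{Talagrand,BKS,Chatterjee}. A direct application loses a factor which grows with the number of scales. The telescoping sum in the next proof removes it.

\begin{lem}\label{lem-var}
Let $\chi=\phi-\phi^r$, where $\log(1/r)=2^{n+1}-1$. Let $\Psi:\R^m\to\R$ be smooth and bounded with bounded derivatives, and suppose that $\partial_a\Psi\ge0$ and $\sum_a\partial_a\Psi\le1$. Let $X$ be the average over $x\in B_\delta$ of $\Psi(\chi(z_1+x),\dots,\chi(z_m+x))$. Then $\operatorname{Var}X$ is bounded by a constant depending only on $\delta$.
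\end{lem}

\begin{proof}
Let $\mu$ be the average over $x$ of the measure with mass $\partial_a\Psi(\chi(z_1+x),\dots)$ at $z_a+x$, for $1\le a\le m$. It is non-negative and has mass at most $1$. By stationarity, $\E\mu$ has density at most $\delta^{-2}$.

Split the noise into the windows $u\in[2^j-1,2^{j+1}-1)$, for $0\le j\le n$. Window $j$ contributes a covariance $2^j\mathsf K_j(z-z')$ to $\chi$. Here $1\ge\mathsf K_0\ge\mathsf K_1\ge\dots\ge0$, and $\mathsf K_j$ vanishes outside the ball of radius $e^{1-2^j}$.

Expand $X$ in Wiener chaos, with degree $N_j$ in window $j$ (see~\cite{Janson}). Let $\nu$ be the measure which gives each $N=(N_0,\dots,N_n)\ne0$ the squared norm of the corresponding component. Its total mass is $\operatorname{Var}X$. Put $e_j=2^{-j}N_j$ and $e_{n+1}=0$. Let $X',\mu'$ be defined from a second noise which has correlation $\rho_j$ with the first in window $j$. Then $\operatorname{Cov}(X,X')=\nu[\rho^N]$, where $\rho^N=\prod_j\rho_j^{N_j}$. Differentiating in $\rho_j$ by the Gaussian interpolation formula gives
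\begin{equation}\label{eq-price}
\nu[e_j\rho^N]=\rho_j\,\E\iint\mathsf K_j(z-z')\,\mu(dz)\,\mu'(dz').
\end{equation}
Let $J$ be the last index with $N_J\ne0$. Call $N$ \emph{light} if $\sum_jN_j\le2^{J-1}$, and \emph{heavy} otherwise.

\medskip\noindent\textit{Step 1: light terms.}
Take all $\rho_i=1/3$, and tile the plane by squares $I$ of side $e^{1-2^j}$. By hypercontractivity, $\E[\mu(I)\mu'(I')]\le\|\mu(I)\|_{4/3}\|\mu(I')\|_{4/3}$. So the expectation in~\eqref{eq-price} is at most $9\sum_I(\E\mu(I))^{3/2}\le9\delta^{-1}e^{1-2^j}$. Therefore
\begin{equation}\label{eq-light}
\nu[N\text{ is light},\ J=j]\le C\delta^{-1}2^j(\sqrt3/e)^{2^j}.
\end{equation}

\noindent\textit{Step 2: a telescoping sum.}
Put $\kappa_j=\exp(-\sum_{i<j}2^{-i})\in[e^{-2},1]$, $\theta=2^{-8}e^{-2}$ and $\theta_j=\theta/\kappa_j\le2^{-8}$. Define
\[
v_j=\exp\sum_{i<j}(\theta_i-e_i),\qquad Y=\sum_{j=0}^n\kappa_je_j(v_j-v_{j+1}).
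\]
Use~\eqref{eq-price} with $\rho_i=\exp(-2^{-i})$ for $i\le j$ and $\rho_i=1$ for $i>j$. Since $\mathsf K_{j+1}\le\mathsf K_j$ and $\mu,\mu'\ge0$, we get $\kappa_{j+1}\nu[e_{j+1}v_{j+1}]\le\kappa_j\nu[e_jv_{j+1}]$. Summing over $j$ gives
\begin{equation}\label{eq-tele}
\nu[Y]\le\nu[e_0]\le1 .
\end{equation}

\noindent\textit{Step 3: heavy terms.}
With $\varphi(t)=t(e^t-1)\ge0$, we have the identity
\[
Y=\theta(1-v_{J+1})+\sum_{j\le J}\kappa_jv_{j+1}\varphi(e_j-\theta_j).
\]
If $N$ is heavy, then $\sum_j2^{j-J}e_j>1/2$. So $e_j\ge\frac18(4/3)^{J-j}$ for some $j\le J$. Since $\varphi(t)\ge t^2$ for $t\ge0$, this $j$ satisfies
\[
\kappa_jv_{j+1}\varphi(e_j-\theta_j)\ge\theta\,v_{j+1}(16/9)^{J-j}\ge\theta\,v_{J+1}.
\]
Thus $Y\ge\theta$ for heavy $N$. For light $N$ we have $Y\ge\theta-\theta2^{J+1}$. By~\eqref{eq-tele},
\[
\operatorname{Var}X\le\theta^{-1}+\sum_j2^{j+1}\nu[N\text{ is light},\ J=j],
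\]
which is bounded by~\eqref{eq-light}.
\end{proof}

\begin{prop}\label{prop-sharp}
Let $\Gamma_-,\Gamma,\Gamma_+$ be Borel families of paths in a bounded set, with $\Gamma_-\subset\Gamma+x\subset\Gamma_+$ for all $x\in B_\delta$. For all $y\in\R$ and $\ell,t>0$,
\[
\PP[\Gamma_-\text{ is $(y,\ell)$-cheap}]\;\PP[\Gamma_+\text{ is not $(y-t,\ell)$-cheap}]\le C(\delta)/t^2 .
\]
\end{prop}

\begin{proof}
Let $X$ be the average over $x\in B_\delta$ of the Lebesgue measure of the set of $y'\in[y-t,y]$ for which $\Gamma+x$ is not $(y',\ell)$-cheap. By monotonicity, $X=0$ on the first event and $X=t$ on the second. So it suffices to bound $\operatorname{Var}X$.

Given the noise which defines $\chi=\phi-\phi^r$, the conditional expectation of $X$ is the average over $x$ of $\Psi(\chi(\cdot+x))$, where
\[
\Psi(f)=\int_{y-t}^y\PP[\len_{\phi^r+f+y'}(P)\ge\ell\text{ for all }P\in\Gamma]\,dy' .
\]
This functional depends only on $f$ in a fixed ball. It is non-decreasing, and $\Psi(f+c)\le\Psi(f)+c$ for $c\ge0$. Hence it is $1$-Lipschitz in the supremum norm. Replace $f$ by its interpolation from finitely many values, using a smooth partition of unity, and then mollify in these values. This approximates $\Psi$ boundedly by functions as in Lemma~\ref{lem-var}. So the conditional expectation has variance at most $C(\delta)$. Now let $r\to0$.
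\end{proof}

\subsection{An RSW estimate}

\begin{prop}\label{prop-rsw}
For each $q\in(0,1)$ there is $R\ge1$ such that for all $y\in\R$ and $\ell>0$,
\[
\PP[D_{\phi+y}(\acr\Ain)<\ell]\ge q\quad\Longrightarrow\quad\PP[D_{\phi+y-R}(\aro\Aout)\le R\ell]\ge1-q .
\]
\end{prop}

The obstacle is that nearly space-filling paths can overlap without meeting~\cite{BR}. We borrow from K\"ohler-Schindler and Tassion~\cite{KST} the idea of following such paths down to a smaller scale at which they can be glued.

The \emph{radius} and \emph{center} of a path are those of the smallest closed disk containing it. A path of radius $r$ is \emph{round} if its convex hull contains the concentric disk of radius $0.99r$.

\begin{lem}\label{lem-steer}
Let $P$ be a round path of radius $r$ whose center is within $r/2$ of $z$. Suppose that all segments of $P$ of radius $3r/4$ are round. Then one of them has its center within $3r/8$ of $z$.
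\end{lem}

\begin{proof}
Take $r=1$ and $z=0$. Write the center of $P$ as $c=-|c|e$ with $|e|=1$. Take a point $p\in P$ with $\langle p-c,e\rangle\ge0.99$, and a segment of radius $3/4$ which contains $p$. Let $c'$ be its center. Then $\langle c'-c,e\rangle\ge0.24$. Since the segment is round and lies in $\overline{B_1(c)}$, we have $|c'-c|\le0.26$. Hence $|c'-c-e/4|^2\le0.0101$. As $|c+e/4|\le1/4$, we get $|c'|<3/8$.
\end{proof}

\begin{lem}\label{lem-nonround}
There is a universal $N$, and for each $q>0$ there is $C$, such that the following holds. Suppose that the family of non-round paths of radius $1$ in $\overline{B_2}$ is $(y,\ell)$-cheap with probability $p>0$. Then
\[
\PP[D_{\phi+y-C/\sqrt p}(\aro\Aout)\le N\ell]\ge1-q .
\]
\end{lem}

\begin{proof}
For a compact set $H$, let $\sigma_H(e)=\max_{z\in H}\langle z,e\rangle$ be its support function on the unit circle. We first note that two paths $P,P'$ meet if $\sigma_P-\sigma_{P'}$ has strict signs $+,-,+,-$ in four cyclically ordered directions. Indeed, attach a ray in each of these directions to a point of $P\cup P'$ which is extreme in that direction. The rays attached to one path miss the other path and its rays. We obtain two curves whose ends at infinity are interlaced. They must meet, and they can only do so in $P\cap P'$.

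Let $H$ be a compact convex set which is not a disk or a point. Then $\sigma_H$ has a non-zero Fourier coefficient of order at least $2$. Let $H'$ be the rotation of $H$ by one radian, translated so that $\sigma_H-\sigma_{H'}$ has no first harmonics. This difference is non-zero and orthogonal to $1$, $\cos$ and $\sin$. By the Sturm--Hurwitz theorem it changes sign at least four times.

Put $\Gamma(H,\delta)=\{P:\|\sigma_P-\sigma_H\|_\infty\le\delta\}$. By compactness, there are a universal $\delta<1/100$ and finitely many pairs $(H,H')$ of congruent sets as above with two properties. The families $\Gamma(H,\delta)$ cover the non-round paths in the statement, and the four signs hold with margin $20\delta$. For one of these pairs, $\Gamma(H,\delta)$ is $(y,\ell)$-cheap with probability at least $cp$. The same holds for $H'$, by invariance under rotations and translations. By Proposition~\ref{prop-sharp}, each translate of $\Gamma(H,3\delta)$ or $\Gamma(H',3\delta)$ is $(y-t,\ell)$-cheap except with probability $C/(pt^2)$.

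A path in $\Gamma(H,3\delta)+x$ meets a path in $\Gamma(H',3\delta)+x'$ whenever $|x-x'|\le10\delta$. Alternate $N$ such translates, moving the center of $H$ once around $\partial B_{95}$. The union of the resulting paths contains a closed curve in $\Aout$ with winding number one. Taking $t$ to be a large multiple of $p^{-1/2}$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-rsw}]
Let $z_1,\dots,z_{N'}$ be equally spaced on $\partial B_{95}$ with spacing at most $1/4$, and put $q'=q/(4N')$. Define
\[
y_*=\sup\{y':\PP[D_{\phi+y'}(\aro\Aout)\le N\ell]\ge1-q'\}\in[-\infty,\infty].
\]
By Lemma~\ref{lem-nonround}, at a level $y'>y_*$ the non-round paths are cheap with probability at most $C(y'-y_*)^{-2}$. We will choose $M$ and then $M'$ large, depending only on $q$. If $y_*\ge y-M'$ we are done, so assume that $y_*<y-M'$.

A path across $\Ain$ has a segment of radius $1$ in $\overline{B_4}$. Apply the pigeonhole principle to its center, and then Proposition~\ref{prop-sharp}. With probability $1-O(M^{-2})$, for each $i$ there is a path $P_i$ of radius $1$, centered within $1/4$ of $z_i$, with $\len_{\phi+y-M}(P_i)<\ell$. We will join $P_{i-1}$ to $P_i$ near $z=z_i$. Both of their centers are within $1/2$ of $z$.

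\medskip\noindent\textit{Step 1: the level near $z$.}
Put $r_j=(3/4)^j$ and
\[
V_j=y-M+Q\log r_j+(\phi-\phi^{r_j})(z).
\]
This is a Gaussian random walk with negative drift. Let $O_0=0$, and for $j\ge1$ let $O_j$ be the sum of $|V_j-V_{j-1}|$ and the oscillation of $\phi-\phi^{r_j}$ on $B_{101r_j}(z)$. We claim that for each interval $I$ and each $t\ge0$,
\begin{equation}\label{eq-green}
\sum_j\PP[V_j\in I,\ O_j\ge t]\le C(1+|I|)(1+t)^{-4}.
\end{equation}
For $t\le1$ this is the usual bound on the Green's function of the walk. As in Lemma~\ref{lem-scales}, $O_j\le\sum_{m<j}(3/4)^mG_{j-m}$, where the $G_i$ are i.i.d.\ with Gaussian tails and $G_i$ depends only on $\phi^{r_{i-1}}-\phi^{r_i}$. So $O_j\ge t$ implies that $G_{j-m}\ge ct(9/8)^m$ for some $m$. The sum of the other $j-1$ increments of the walk is independent of this layer. Apply the Green's function bound to that sum, and then sum over $m$. This proves~\eqref{eq-green}.

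Let $J$ be the first $j$ with $V_j\le y_*+M$. If $y_*=-\infty$, then $J=\infty$. Otherwise $J$ is finite, and $V_J$ is within $O_J$ of $y_*+M$. Summing~\eqref{eq-green} over dyadic $t\ge M$ shows that $O_J\le M$ with probability $1-O(M^{-3})$. If $M'$ is large, then $100r_J<1$ with probability as close to $1$ as we like.

\medskip\noindent\textit{Step 2: both paths come close to $z$.}
Condition on the noise above scale $r_j$. If $V_j-O_j>y_*$, then by monotonicity and covariance the probability that some non-round path of radius $r_j$ in $\overline{B_{2r_j}(z)}$ has $\len_{\phi+y-M}<\ell$ is at most $C(V_j-O_j-y_*)^{-2}$. The probability that such a path exists for some $j<J$ is therefore at most
\[
\sum_j\E\Bigl[\frac{4C}{(V_j-y_*)^2}+\mathbf 1\{2O_j>V_j-y_*\}\ ;\ V_j>y_*+M\Bigr].
\]
By~\eqref{eq-green} this is $O(1/M)$. Outside this event, Lemma~\ref{lem-steer} shows inductively that $P_{i-1}$ and $P_i$ meet $\overline{B_{2r_j}(z)}$ for every $j<J$.

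\medskip\noindent\textit{Step 3: gluing.}
If $J=\infty$, then both paths contain $z$. Otherwise, lower the field to $\phi+y-3M-1$. This does not increase the lengths of the $P_i$. On the event $\{O_J\le M\}$, the level of the lowered field at scale $r_J$ is less than $y_*$ throughout $B_{101r_J}(z)$. So, given the noise above scale $r_J$, with probability at least $1-q'$ the annulus $z+r_J\Aout$ contains a loop of length at most $2N\ell$. When $100r_J<1$, this loop meets both paths.

For $M$ and $M'$ large, the gluing succeeds at all the points $z_i$ with probability at least $1-q$. The paths and loops then contain a closed curve in $\Aout$ with winding number one and length at most $N'(1+2N)\ell$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-mono}}

For $q\le q_0/2$, define
\begin{align*}
\alpha(y)&=\inf\{\ell:\PP[D_{\phi+y}(\acr\Ain)\le\ell]\ge q\},\\
\beta(y)&=\inf\{\ell:\PP[D_{\phi+y}(\aro\Aout)\le\ell]\ge1-q\}.
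\end{align*}
These are positive, finite and non-decreasing. Let $y_S=x_S+Q\log r_S$, so that $w_S=e^{\xi y_S}$, and write $y_j(z)$ when $S=S_j(z)$. Call $S$ \emph{normal} if
\[
D_g(\acr\Ain_S)\ge\alpha(y_S)\quad\text{and}\quad D_g(\aro\Aout_S)\le\beta(y_S).
\]
The failure probability is at most $2q$.

\begin{lem}\label{lem-doubling}
There is $C=C(q)$ such that $\beta(y+1)\le C\beta(y)$ and $\beta(y)\le C\alpha(y)$ for all $y$.
\end{lem}

\begin{proof}
Let $R$ be as in Proposition~\ref{prop-rsw}, so that $\beta(y-R)\le2R\alpha(y)$. It suffices to show that $\beta(y+R)\le C\beta(y)$. Take $g=\phi+y+R$. With probability at least $1-q/2$, the annulus $\A_{94,96}$ contains a loop $\pi$ with $\len_\phi^*\le A$, where $A=A(q)$.

For $z\in\pi$, the loop crosses $\Ain_{S_j(z)}$ for every $j$, and these annuli have bounded overlap. Hence the sum of $e^{\xi y_j(z)}$ over regular generations is at most $CAe^{\xi(y+R)}$. So the number of regular generations with $y_j(z)>y$ is bounded independently of $y$ and $z$. By Lemma~\ref{lem-scales}, there is $n$, not depending on $y$, such that with probability at least $1-q$ each point of $\pi$ lies in a normal square $S$ of generation in $[n/2,n]$ with $y_S\le y$.

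There are $O(4^n)$ such squares, and each is surrounded by a small loop with $\len_g\le2\beta(y)$. As in Lemma~\ref{lem-chain}, the outermost of these loops have connected union, and this union separates the boundaries of $\Aout$. Hence $\beta(y+R)\le C4^n\beta(y)$.
\end{proof}

We now return to $g=h$.

\medskip\noindent\textit{Step 1: levels decrease linearly along geodesics.}
Take $q=q_0/2$, and let $z$ be an interior point of a $D_h$-geodesic. By Lemmas~\ref{lem-scales} and~\ref{lem-doubling}, Lemma~\ref{lem-decay} applies to the large normal generations, with $m_j=\beta(y_j(z))$. So $\beta(y_j(z))\le e^{-cj}$ for all large normal $j$, with $c>0$ deterministic. Lemma~\ref{lem-doubling} also gives $\beta(y)\ge\beta(0)e^{C(\min\{y,0\}-1)}$. The same argument applies to $D_h^*$, using regular generations. Hence there is a deterministic $\theta>0$ such that a.s., for each interior point $z$ of a geodesic for either metric,
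\begin{equation}\label{eq-descent}
\min_{j\le n}y_j(z)\le-\theta n\qquad\text{for all large }n .
\end{equation}

\noindent\textit{Step 2: a dense set of levels is visited often.}
Let $\mathcal Y\subset\Z$ contain at least half of the integers in $[-\theta n,0]$, for infinitely many $n$. Take such an $n$, large. By Lemma~\ref{lem-scales}, the steps of $(y_j(z))_{j\le n}$ of size greater than $b$ pass over at most $Cn/b$ integers. Fix a deterministic $b$ with $C/b\le\theta/4$. By~\eqref{eq-descent}, at least $\theta n/5$ elements of $\mathcal Y$ are within distance $b$ of this sequence. So at least $4\ep n$ generations $j\le n$ have $y_j(z)$ within $b$ of $\mathcal Y$, where $\ep=\theta/(20(2b+1))$.

Now decrease $q$, and increase the constant $A_0$ in the definition of regularity, so that both failure probabilities are at most $q(\ep)$. By Lemma~\ref{lem-scales}, the point $z$ lies in arbitrarily small squares which are normal and regular and have $y_S$ within $b$ of $\mathcal Y$.

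\medskip\noindent\textit{Step 3: conclusion.}
Let $\lambda>0$. Step 2 applies either to $\mathcal Y=\{y\in\Z:\beta(y)\le\lambda e^{\xi y}\}$ or to its complement. Below, $C$ does not depend on $\lambda$.

In the first case, Lemma~\ref{lem-doubling} shows that the squares from Step 2 satisfy
\[
D_h(\aro\Aout_S)\le C\lambda D_h^*(\acr\Ain_S).
\]
Apply Lemma~\ref{lem-chain} to interior segments of $D_h^*$-geodesics. By lower semicontinuity, a.s.\ $D_h\le2C\lambda D_h^*$.

In the second case these squares satisfy
\[
D_h^*(\aro\Aout_S)\le C\lambda^{-1}D_h(\acr\Ain_S).
\]
Every path of finite $D_h$-length can be subdivided so that consecutive points are joined by $D_h$-geodesics. So in the same way, a.s.\ $D_h^*\le2C\lambda^{-1}D_h$.

Distances across $\Ain$ are positive and finite for both metrics. The first case is therefore impossible for small $\lambda$, and the second is impossible for large $\lambda$. Thus~\eqref{eq-bilip} holds, and Theorem~\ref{thm-rigid} shows that $D_h$ is a multiple of $D_h^*$.

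Finally, suppose that $Q(\xi')=Q(\xi)$. The LQG metric with parameter $\xi'$ satisfies the hypotheses of the theorem, so it is a multiple of the one with parameter $\xi$. Adding a constant to $h$ shows that $\xi'=\xi$.\qed

\end{document}
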